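\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\title[The slender jet limit of the Euler equations]{The Slender Jet Limit of the Three-Dimensional Euler Equations with Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\JJ{\mathbb{J}}
\def\AAA{\mathcal{A}}
\def\EEE{\mathcal{E}}
\def\GGG{\mathcal{G}}
\def\HHH{\mathcal{H}}
\def\KKK{\mathcal{K}}
\def\LLL{\mathcal{L}}
\def\NNN{\mathcal{N}}
\def\RRR{\mathcal{R}}
\def\TTT{\mathcal{T}}
\def\PP{\mathsf{P}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\subjclass[2020]{Primary: 76B45; Secondary: 35Q31, 35R35, 35B25.}

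\begin{document}

\begin{abstract}
We derive the one-dimensional equations of thin inviscid liquid jets from the free boundary Euler equations with surface tension. Every real-analytic motion of an embedded liquid string, closed or periodic, is for a short time the limit of exact irrotational flows in tubes of radius $\eps\to0$. The time interval is independent of $\eps$, although the Rayleigh--Plateau instability grows at a rate of order $1/\eps$. For axisymmetric jets with arbitrary periodic analytic data we prove convergence to the slender jet system at the rate $\eps^2$, up to a time proportional to the radius of analyticity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a jet of ideal liquid which is held together by surface tension and occupies a domain $\Omega(t)\subset\RR^3$ with boundary $\Sigma(t)$. When the flow is irrotational, the velocity $u$ and the pressure $p$ obey
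\begin{align}
&\partial_t u+(u\cdot\nabla)u+\nabla p=0\ \ \mbox{in}\ \Omega(t),\tag{E.1}\label{eq:E1}\\
&\dv u=0,\quad \curl u=0\ \ \mbox{in}\ \Omega(t),\tag{E.2}\label{eq:E2}\\
&p=\eps H\ \ \mbox{on}\ \Sigma(t),\tag{E.3}\label{eq:E3}\\
&V_\Sigma=u\cdot n\ \ \mbox{on}\ \Sigma(t).\tag{E.4}\label{eq:E4}
\end{align}
Here $n$ is the outward unit normal, $V_\Sigma$ is the normal speed of $\Sigma(t)$, and $H$ is the sum of the principal curvatures, positive for a cylinder. The parameter $\eps$ is the ratio of the radius of the jet to the length over which the jet varies, and the unit of velocity is the capillary speed. Uniform gravity is removed by passing to a freely falling frame.

The theory of jets rests on the formal limit $\eps\to0$ (cf.~\cite{EV}). For an axisymmetric jet with radius $\eps h(t,z)$ and axial velocity $v(t,z)$ this limit is the slender jet system
\begin{align}\label{eq:lee}
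\partial_t h+v\,\partial_z h+\frac h2\,\partial_z v=0,\qquad
\partial_t v+v\,\partial_z v+\partial_z\frac1h=0,
\end{align}
which is the leading order of the model of Lee \cite{Lee} (see also \cite{ED,TK}). A curved jet is described by its center line $X(t,s)\in\RR^3$ and its radius $\eps R(t,s)$, where $s$ is a mass coordinate. The limit is then the liquid string equation
\begin{align}\label{eq:string}
\partial_t^2X=\partial_s(R\,e_0),\qquad R=|\partial_sX|^{-1/2},\qquad e_0=\frac{\partial_sX}{|\partial_sX|}.
\end{align}
This is the inviscid leading order of the equations of Entov and Yarin \cite{EY}; for further formal derivations see \cite{DPSU,SS,WDKS}. On a straight line \eqref{eq:string} is the Lagrangian form of \eqref{eq:lee}. In this paper we prove that \eqref{eq:lee} and \eqref{eq:string} describe exact solutions of \eqref{eq:E1}--\eqref{eq:E4}. We know of no earlier convergence theorem for either of them.

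For fixed $\eps$ the problem \eqref{eq:E1}--\eqref{eq:E4} is locally well-posed in Sobolev spaces (cf.~\cite{BG,CS,SZ}). Straight jets were treated by Huang and Karakhanyan \cite{HK} under axial symmetry and by Yang \cite{Y} without it. These results do not provide a time of existence which is uniform in $\eps$, and there is a real obstruction. Rayleigh \cite{Ra} found that perturbations of wavelength comparable to the radius can grow like $e^{ct/\eps}$, and Shao and Yang \cite{SY} recently constructed the corresponding nonlinear unstable manifolds. In the limit this instability makes \eqref{eq:lee} elliptic, with characteristic speeds $v\pm i(2h)^{-1/2}$ (cf.~\cite{BCF}). One is thus led to analytic data. Such data were used to justify the shallow water equations by Ovsyannikov \cite{O} and by Kano and Nishida \cite{KN}, and the Birkhoff--Rott equation for thin vortex layers in \cite{BP,CLS}.

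Surface tension prevents a direct use of the Cauchy--Kovalevskaya theorem. The evolution is quasilinear of order $3/2$, while a decreasing radius of analyticity absorbs only one derivative. Moreover, the cross-section of a curved jet is not exactly circular, and its deformations oscillate at frequencies of order $1/\eps$ and higher. We therefore use analyticity only to construct an approximate solution, with an error $e^{-c/\eps}$. The center line, the shape of the section, and the potential are found to all orders by a single contraction argument, in a Banach algebra of series on which $\eps\partial_t$, $\eps\partial_s$, and $\partial_t^{-1}\partial_s$ all have small norm. The two components of \eqref{eq:E3} which cannot be solved for the shape are recovered from the exact balance of momentum. We then prove a stability estimate in Sobolev spaces, with a growth factor $e^{Ct/\eps}$. The product of the two exponentials is small on a fixed time interval.

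Several ingredients have their origin elsewhere. Exponentially accurate analytic approximations were used against exponential growth in semiclassical Schr\"odinger equations by G\'erard \cite{G} and Thomann \cite{Th}. Our norm is a variant of the formal norms of Boutet de Monvel and Kr\'ee \cite{BK}. Sums of derivatives with weights fitted to the exchange of one derivative for another were used for the Euler equations by Kukavica and Vicol \cite{KV}, and our product estimate uses the same binomial inequality. The splitting of a thin tube into Fourier modes, with the first mode absorbed by the center line, appears in the static problem studied by Mazzeo and Pacard \cite{MP}. The stability estimate combines the Hamiltonian structure of Zakharov \cite{Z} (see also \cite{BG}) with the method of estimating time derivatives and recovering space derivatives by ellipticity (cf.~\cite{DH}).

The results are stated in Section~\ref{sec:thm}. Section~\ref{sec:proof} reduces them to a consistency estimate, Lemma~\ref{lemma:consistency}, and a stability estimate, Lemma~\ref{lemma:stability}. These are established in Sections~\ref{sec:consistency} and~\ref{sec:stability} respectively.

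\section{Main Theorems}\label{sec:thm}

Fix $L>0$ and $\ell\in\RR^3$, let $\TT=\RR/L\ZZ$, and let $D$ be the unit disc in $\RR^2$. Our flows take place in $\RR^3/\ZZ\ell$. Thus $\ell=0$ corresponds to a liquid ring, and $\ell\neq0$ to a periodic jet. Let $X_0,V_0\colon\RR\to\RR^3$ be real-analytic, with
\begin{align*}
X_0(s+L)=X_0(s)+\ell,\qquad V_0(s+L)=V_0(s),
\end{align*}
and assume that $X_0$ embeds $\TT$ in $\RR^3/\ZZ\ell$. By the Cauchy--Kovalevskaya theorem, \eqref{eq:string} has a local analytic solution with $X(0)=X_0$ and $\partial_tX(0)=V_0$. We complete $e_0$ to a periodic, analytic, positively oriented orthonormal frame $(e_0,e_1,e_2)$. For small $t$ one may take $e_1$ proportional to the cross product of $e_0$ with a fixed vector which is nowhere tangent to $X_0$. For $y\in\overline D$ we set
\begin{align*}
\nu(t,s,y)=y_1e_1(t,s)+y_2e_2(t,s).
\end{align*}

A \emph{datum} $(\Xi_0,u_0)$ consists of an embedding $\Xi_0$ of $\TT\times\overline D$, with $\Xi_0-X_0$ periodic, and a field $u_0$ satisfying \eqref{eq:E2} on its image. By a \emph{solution} we mean a strong solution with $\Sigma(t)$ of class $H^4$, $u(t)\in H^3$, and $p(t)\in H^{5/2}$. Uniqueness belongs to the local theory (cf.~\cite{SZ,Y}) and is not used below.

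\begin{theorem}\label{thm:main}
Let $X$ be as above. For small $\eps>0$ there exist data $(\Xi_0^\eps,u_0^\eps)$ with the following property. For every $\kappa>0$ there are $T,C,\eps_0>0$ such that, if $\eps\leq\eps_0$ and the datum $(\Xi_0,u_0)$ satisfies
\begin{align}\label{eq:close}
\Vert\Xi_0-\Xi_0^\eps\Vert_{C^{21}}+\Vert u_0\circ\Xi_0-u_0^\eps\circ\Xi_0^\eps\Vert_{C^{21}}\leq e^{-\kappa/\eps},
\end{align}
then \eqref{eq:E1}--\eqref{eq:E4} has a solution on $[0,T]$ with this datum. The fluid domain is the image of $\TT\times D$ under an embedding $\Xi(t)$, and on $[0,T]\times\TT\times\overline D$ we have
\begin{align}\label{eq:thm}
|\Xi-X-\eps R\nu|\leq C\eps^2,\qquad
|u\circ\Xi-\partial_tX|+\Big|p\circ\Xi-\frac1R\Big|\leq C\eps.
\end{align}
\end{theorem}

\begin{remark}
No smallness or symmetry is required of $X$. For example, if $X_0$ is any analytic knot parametrized by arc length, then $X_0(s+t)$ solves \eqref{eq:string}. Hence a liquid ring of that shape, flowing along itself at the capillary speed, can stay in place up to an error $O(\eps^2)$ during a number of capillary periods of order $1/\eps$.
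\end{remark}

\begin{remark}
The exponential scale in \eqref{eq:close} cannot be improved. If $X=se_0$ is a straight line at rest, our datum $(\Xi_0^\eps,u_0^\eps)$ is the cylinder at rest. By \cite[Theorem~1.2]{SY} there are nontrivial periodic solutions which approach a cylinder exponentially, in all Sobolev norms, as $t\to-\infty$. Rescale one of them to radius $\eps$, along a sequence of $\eps$ compatible with the period, and shift time by $t_0>0$. It then starts within $e^{-ct_0/\eps}$ of the cylinder, while at time $t_0$ its radius deviates from $\eps$ by a fixed multiple of $\eps$. Therefore $T\leq C\kappa$ in this case. Our proof gives $T\geq\kappa/C$ for small $\kappa$.
\end{remark}

The data in Theorem~\ref{thm:main} are prepared so that the oscillations of the cross-section are not excited; we do not treat curved jets with such oscillations. Under axial symmetry no preparation is needed. Write $x=(x',z)\in\RR^2\times\RR$. Given smooth functions $h_0>0$ and $v_0$ with a common period, the domain
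\begin{align*}
\Omega_0=\{|x'|<\eps h_0(z)\}
\end{align*}
carries exactly one periodic axisymmetric field $u_0$ which satisfies \eqref{eq:E2} and whose axial component has mean $v_0(z)$ over each cross-section (see \eqref{eq:five} below).

\begin{theorem}\label{thm:axi}
Assume that $h_0$, $1/h_0$, and $v_0$ extend holomorphically to the strip $|\operatorname{Im}z|<\tau_0$ and are bounded there by $M$. There is a constant $C$, depending only on $M$, such that the following holds with $T=\tau_0/C$. The system \eqref{eq:lee} has an analytic solution $(h,v)$ on $[0,T]$ with data $(h_0,v_0)$. For all sufficiently small $\eps$, the problem \eqref{eq:E1}--\eqref{eq:E4} with data $(\Omega_0,u_0)$ has an axisymmetric solution on $[0,T]$, with $\Omega(t)=\{|x'|<\eps h^\eps(t,z)\}$. If $v^\eps(t,z)$ denotes the mean of its axial velocity over the cross-section, then
\begin{align}\label{eq:axi}
\sup_{[0,T]\times\RR}\big(|h^\eps-h|+|v^\eps-v|\big)\leq C\,\frac{\eps^2}{\tau_0^2}.
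\end{align}
\end{theorem}

\begin{remark}
Analyticity is forced by the limit problem. If $v_0=0$, a smooth solution of \eqref{eq:lee} extends to negative times, with $h$ even and $v$ odd in $t$. Since the system is elliptic, $h_0$ must then be analytic (cf.~\cite{Mo}).
\end{remark}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:axi}}\label{sec:proof}

The dilation $(t,x)\mapsto(t,x)/\eps$ leaves $u$ and $p$ unchanged and turns \eqref{eq:E3} into $p=H$. Accordingly, we introduce the fast variables $t'=t/\eps$ and $s'=s/\eps$, and the derivatives
\begin{align*}
d_t=\partial_{t'}=\eps\partial_t,\qquad d_0=\partial_{s'}=\eps\partial_s,\qquad d_1=\partial_{y_1},\qquad d_2=\partial_{y_2}.
\end{align*}
Repeated indices $i,j$ are summed over $0,1,2$. For $\Lambda\geq1$ let $Q=(\RR/\Lambda\ZZ)\times D$ and $S=\partial Q$; in the application $\Lambda=L/\eps$. Norms in this section refer to the fast variables. We write $\langle g\rangle=\pi^{-1}\int_Dg\,dy$, and $y=(\cos\theta,\sin\theta)$ on $\partial D$.

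By a \emph{pair} we mean functions $\Phi(t',s',y)\in\RR^3$ and $\phi(t',s',y)\in\RR$ which increase by constants when $s'$ increases by $\Lambda$. The map $\Phi(t')$ parametrizes the fluid domain in the corresponding quotient of $\RR^3$, and $\phi$ is the pull-back of the velocity potential. We set
\begin{align}\label{eq:first}
B_i=d_i\Phi,\qquad Z=d_t\Phi,\qquad w_i=d_i\phi,
\end{align}
and define
\begin{align}\label{eq:interior}
\begin{gathered}
N^0=B_1\times B_2,\quad N^1=B_2\times B_0,\quad N^2=B_0\times B_1,\quad J=B_0\cdot N^0,\\
u=J^{-1}w_iN^i,\qquad F^i=N^i\cdot(u-Z),\qquad p=u\cdot Z-\tfrac12|u|^2-d_t\phi .
\end{gathered}
\end{align}
Since $N^i\cdot B_j=J\delta_{ij}$, the function $u$ is the pull-back of the velocity, and $p$ is the pull-back of the pressure given by Bernoulli's law. On $S$ we let
\begin{align}\label{eq:boundary}
\begin{gathered}
B_\theta=y_1B_2-y_2B_1,\qquad N=y_1N^1+y_2N^2=B_\theta\times B_0,\qquad n=N/|N|,\\
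H=|N|^{-1}\,n\cdot\big(\partial_\theta n\times B_0+B_\theta\times d_0n\big).
\end{gathered}
\end{align}
These are the usual expressions for the normal and the curvature. The \emph{residual} $\RRR=(\RRR_1,\RRR_2,\RRR_3)$ of the pair is
\begin{align}\label{eq:residual}
\RRR_1=d_tJ+d_iF^i\ \ \mbox{in}\ Q,\qquad \RRR_2=N\cdot(u-Z),\quad \RRR_3=H-p\ \ \mbox{on}\ S.
\end{align}
The Piola identities $d_iN^i=0$ and $d_tJ=d_i(N^i\cdot Z)$ show that
\begin{align*}
\RRR_1=J\dv u=d_i(a^{ij}d_j\phi),\qquad a^{ij}=J^{-1}N^i\cdot N^j.
\end{align*}
Hence a pair with $\RRR=0$, for which $\Phi(t')$ is an orientation preserving embedding, yields a solution of \eqref{eq:E1}--\eqref{eq:E4} parametrized by $\Xi=\eps\Phi$.

We call a pair \emph{$A$-admissible} on $[0,T_1]$ if the first derivatives of $\Phi$ and $\phi$ in $(t',s',y)$ are bounded by $A$ in $C^{20}([0,T_1]\times\overline Q)$, if $J>0$, and if
\begin{align}\label{eq:bilip}
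\dist\big(\Phi(t',\alpha),\Phi(t',\alpha')\big)\geq A^{-1}\dist(\alpha,\alpha'),\qquad \alpha,\alpha'\in\overline Q.
\end{align}
In this case the matrix $a=(a^{ij})$ is uniformly elliptic. If it is bounded in $C^k$, then the Dirichlet problem for $d_ia^{ij}d_j$ is uniquely solvable, and
\begin{align}\label{eq:dirichlet}
\Vert g\Vert_{H^{m+1}(Q)}\leq C\Vert d_i(a^{ij}d_jg)\Vert_{H^{m-1}(Q)}+C\Vert g\Vert_{H^{m+1/2}(S)},\qquad 1\leq m\leq k-1,
\end{align}
with $C$ independent of $\Lambda$. Indeed, the Poincar\'e inequality in $D$ gives a uniform $H^1$ bound, after which one sums the local elliptic estimates over pieces of unit length and interpolates. The Sobolev, trace, and product inequalities on $Q$ and $S$ are likewise uniform in $\Lambda$.

The first of our two lemmas provides the approximate solution.

\begin{lemma}\label{lemma:consistency}
Let $X$ be as in Theorem~\ref{thm:main}. There exist $T_0,c_0,A,C>0$ such that for small $\eps$ there is an $A$-admissible pair $(\Phi^a,\phi^a)$ on $[0,T_0/\eps]$, with $\Lambda=L/\eps$ and with first derivatives bounded by $C$ in $C^{30}$, which satisfies
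\begin{gather}
\Vert\RRR(\Phi^a,\phi^a)\Vert_{C^{28}}\leq Ce^{-c_0/\eps},\label{eq:smallres}\\
|\Phi^a-\eps^{-1}X-R\nu|+|u^a-\partial_tX|+|p^a-R^{-1}|\leq C\eps.\label{eq:leading}
\end{gather}
The constants depend only on bounds for the holomorphic extensions of $\partial_tX$, $R^{\pm1}$, $e_i$, and on the bi-Lipschitz constant of $X$.

Suppose in addition that the frame is constant and $X=\zeta(t,s)e_0$. Then $\phi^a$ is radial in $y$, and $\Phi^a=\eps^{-1}\zeta^ae_0+r^a\nu$ with $\zeta^a$ and $r^a$ independent of $y$. Setting $v^a=\langle u^a\cdot e_0\rangle$, we have
\begin{align}\label{eq:straight}
|\zeta^a-\zeta|+|r^a-R|+|v^a-\partial_t\zeta|\leq C\eps^2,
\end{align}
and at $t=0$
\begin{align}\label{eq:straight0}
\zeta^a=\zeta,\qquad r^a=R,\qquad \Vert v^a-\partial_t\zeta\Vert_{C^{28}}\leq Ce^{-c_0/\eps}.
\end{align}
\end{lemma}

The second lemma turns an approximate solution into an exact one. It is essential that the rate of growth does not depend on the length of the tube.

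\begin{lemma}\label{lemma:stability}
For every $A$ there is a constant $C_A$, independent of $\Lambda$ and $T_1$, with the following property. Let $(\Phi^a,\phi^a)$ be $A$-admissible on $[0,T_1]$, and assume that
\begin{align*}
\Lambda^{1/2}\Vert\RRR(\Phi^a,\phi^a)\Vert_{C^{18}}\leq\delta,\qquad C_A\,\delta\,e^{C_AT_1}\leq1.
\end{align*}
Then there is a pair $(\Phi,\phi)$ on $[0,T_1]$ with $\RRR=0$, such that each $\Phi(t')$ is an orientation preserving embedding, $\Phi(0)=\Phi^a(0)$, and $\phi(0)=\phi^a(0)$ on $S$. The differences $\Phi-\Phi^a$ and $\phi-\phi^a$ are periodic, and
\begin{align}\label{eq:stability}
\Vert\Phi-\Phi^a\Vert_{H^{9/2}}+\Vert\phi-\phi^a\Vert_{H^4}+\Vert d_t(\Phi-\Phi^a)\Vert_{H^3}+\Vert d_t(\phi-\phi^a)\Vert_{H^{5/2}}\leq C_A\,\delta\,e^{C_At'}.
\end{align}
If $(\Phi^a,\phi^a)$ is axisymmetric, then so is $(\Phi,\phi)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
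Take $(\Phi^a,\phi^a)$ from Lemma~\ref{lemma:consistency}. At $t=0$ we add to $\phi^a$ a periodic function vanishing on $S$, so that the sum $\phi^\eps_0$ satisfies $\RRR_1=0$. By \eqref{eq:dirichlet} and \eqref{eq:smallres},
\begin{align}\label{eq:harm}
\Vert\phi_0^\eps-\phi^a(0)\Vert_{C^{28}}\leq C\Vert\phi_0^\eps-\phi^a(0)\Vert_{H^{30}}\leq C\Lambda^{1/2}e^{-c_0/\eps}.
\end{align}
Let $\Xi_0^\eps=\eps\Phi^a(0)$, and let $u_0^\eps$ be the field with potential $\phi_0^\eps$.

Now let $(\Xi_0,u_0)$ satisfy \eqref{eq:close}. Set $\Phi_0=\Xi_0/\eps$, and define $\phi_0$ on $\RR\times\overline D$ by $d_i\phi_0=(u_0\circ\Xi_0)\cdot d_i\Phi_0$. With $c=\min\{c_0,\kappa\}$, the first derivatives of $\Phi_0-\Phi^a(0)$ and $\phi_0-\phi^a(0)$ are $O(\eps^{-1}e^{-c/\eps})$ in $C^{20}$. Thus for small $\eps$ the pair
\begin{align*}
\big(\Phi^a+\Phi_0-\Phi^a(0),\ \phi^a+\phi_0-\phi^a(0)\big)
\end{align*}
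is $2A$-admissible. It satisfies the hypotheses of Lemma~\ref{lemma:stability} with
\begin{align*}
\delta=e^{-c/(2\eps)},\qquad T_1=\frac T\eps,\qquad T=\min\Big\{T_0,\frac{c}{4C_{2A}}\Big\}.
\end{align*}
The exact solution $(\Phi,\phi)$ so obtained has $\Phi(0)=\Phi_0$. Also $\phi(0)=\phi_0$, since both functions solve the same Dirichlet problem. By \eqref{eq:stability}, \eqref{eq:interior}, and the Sobolev inequality,
\begin{align}\label{eq:expclose}
\Vert\Phi-\Phi^a\Vert_{C^1}+\Vert u-u^a\Vert_{L^\infty}+\Vert p-p^a\Vert_{L^\infty}\leq Ce^{-c/(4\eps)},\qquad 0\leq t\leq T.
\end{align}
Together with \eqref{eq:leading} this gives \eqref{eq:thm} for $\Xi=\eps\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axi}]
The dilation $(t,x,\eps)\mapsto(t,x,\eps)/\tau_0$ reduces the theorem to the case $\tau_0=1$. Let $e_0=(0,0,1)$, and let $\zeta_0$ solve $\zeta_0'=h_0(\zeta_0)^{-2}$. This function extends holomorphically to $|\operatorname{Im}s|<M^{-2}$, with $|\operatorname{Im}\zeta_0|<1$. We take $X_0=\zeta_0e_0$ and $V_0=v_0(\zeta_0)e_0$, so that $L$ is the integral of $h_0^2$ over a period. Then $X=\zeta e_0$, where
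\begin{align*}
\partial_tR=-\tfrac12R^3\partial_s(\partial_t\zeta),\qquad \partial_t(\partial_t\zeta)=\partial_sR.
\end{align*}
The Cauchy--Kovalevskaya theorem bounds $R^{\pm1}$ and $\partial_t\zeta$ in a complex neighborhood of $\{0\}\times\RR$, and both the bound and the width of the neighborhood depend only on $M$. Hence the constants in Lemma~\ref{lemma:consistency} depend only on $M$. Since $\partial_s\zeta=R^{-2}$, the functions defined by $h(t,\zeta)=R$ and $v(t,\zeta)=\partial_t\zeta$ solve \eqref{eq:lee}.

Next we compare the data, working in the dilated domain $\Omega_0/\eps$. A smooth axisymmetric field satisfying \eqref{eq:E2} has no swirl. Let $g(\varrho,z)$ be the mean of its axial component over the disc $|x'|<\varrho$. Incompressibility gives the first two of the equations
\begin{align}\label{eq:five}
u_z=g+\frac\varrho2\,\partial_\varrho g,\qquad u_\varrho=-\frac\varrho2\,\partial_zg,\qquad \partial_\varrho^2g+\frac3\varrho\,\partial_\varrho g+\partial_z^2g=0,
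\end{align}
and the third one is then equivalent to $\curl u=0$. Thus $g$ is harmonic in the tube of $\RR^4\times\RR$ with the same profile, and its boundary value is the mean axial velocity. Conversely, each periodic solution of this Dirichlet problem defines such a field. This proves that $u_0$ exists and is unique. By the maximum principle and the local Schauder estimates, the $C^{23}$ norm of the field is bounded by the $C^{25}$ norm of its mean axial velocity, uniformly in $\eps$.

By \eqref{eq:straight0}, the image of $\Xi_0^\eps$ is $\overline{\Omega_0}$. By \eqref{eq:straight0} and \eqref{eq:harm}, the mean axial velocity of $u_0-u_0^\eps$ is $O(\Lambda^{1/2}e^{-c_0/\eps})$ in $C^{25}$. Returning to the variable $s$ costs only a power of $\eps$. Hence $(\Xi_0^\eps,u_0)$ satisfies \eqref{eq:close} with $\kappa=c_0/2$ when $\eps$ is small. The preceding proof yields an axisymmetric solution obeying \eqref{eq:expclose}, where $T$, $c$, and $C$ depend only on $M$.

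In the dilated picture, the meridian of the free surface is exponentially close in $C^1$ to the curve $s'\mapsto(r^a,\zeta^a/\eps)$, along which $d_0(\zeta^a/\eps)\geq1/C$. The surface is therefore a graph over the axis, and $h^\eps(t,\zeta^a)-r^a$ is exponentially small. The field $u^a\circ(\Phi^a)^{-1}$ is uniformly Lipschitz, so \eqref{eq:expclose} shows that $v^\eps(t,\zeta^a)-v^a$ is exponentially small as well. Since $h$ and $v$ are Lipschitz, \eqref{eq:axi} follows from \eqref{eq:straight}.
\end{proof}

\section{The consistency estimate}\label{sec:consistency}

We first solve $\RRR=0$ in formal power series. Let $E$ be a complex Banach space, and let $\tau>0$ and $0<\mu\leq1$. We denote by $\AAA_\mu(E)$ the Banach space of formal series
\begin{align*}
g=\sum_{k,j\geq0}\eps^k\,\frac{t^j}{j!}\,g_{k,j}(s),\qquad g_{k,j}\in C^\infty(\TT;E),
\end{align*}
for which
\begin{align}\label{eq:norm}
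\Vert g\Vert_\mu=\sum_{k,j,l\geq0}\frac{\mu^{2k+j}\,\tau^{k+j+l}}{(k+j+l)!}\,\sup_s\Vert\partial_s^lg_{k,j}(s)\Vert_E<\infty.
\end{align}
We fix $\tau$ so small that the Taylor series in $t$ of $\partial_tX$, $\partial_sX$, $R^{\pm1}$, and $e_i$ have finite norm for $\mu=1$, which is possible by the Cauchy estimates. Their norms are then bounded uniformly in $\mu$. Let
\begin{align*}
Kg=\int_0^t\partial_sg\,dt.
\end{align*}

\begin{lemma}\label{lemma:algebra}
Bounded linear and bilinear maps between Banach spaces extend to the corresponding spaces $\AAA_\mu$ without increase of norm. The operators $d_0=\eps\partial_s$, $d_t=\eps\partial_t$, and $K$ have norm at most $\mu$ on $\AAA_\mu(E)$.
\end{lemma}

\begin{proof}
The linear case is clear. The bilinear case follows from the Leibniz rule and the inequality
\begin{align*}
\binom{j}{j'}\binom{l}{l'}\leq\binom{k}{k'}\binom{j}{j'}\binom{l}{l'}\leq\binom{k+j+l}{k'+j'+l'}
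\end{align*}
(cf.~the proof of \cite[Lemma~4.1]{KV}). The term with index $(k,j,l)$ in the norm of $d_0g$, $d_tg$, or $Kg$ comes from the term in the norm of $g$ with index $(k-1,j,l+1)$, $(k-1,j+1,l)$, or $(k,j-1,l+1)$, respectively. The sum of the indices is unchanged, so the ratios of the weights are $\mu^2$, $\mu$, and $\mu$.
\end{proof}

We look for a solution of the form
\begin{align}\label{eq:ansatz}
\Phi=\eps^{-1}\hat X(t,s)+\xi,\qquad \phi=\eps^{-1}\Psi(t,s)+\chi,
\end{align}
where
\begin{align}\label{eq:slow}
\partial_s\hat X=Y,\qquad\partial_t\hat X=V,\qquad\partial_s\Psi=W,\qquad\partial_t\Psi=-P,
\end{align}
and
\begin{align}\label{eq:unknowns}
\xi=r\nu,\qquad\chi=V\cdot\xi+f,\qquad W=V\cdot Y+\beta.
\end{align}
The unknown is $U=(Y,V,\beta,r,f)\in\AAA_\mu(E)$, with $E$ defined as follows. The components $Y,V\in\mathbb C^3$ and $\beta\in\mathbb C$ do not depend on $y$. The components $r$ and $f$ belong to $C^{32,1/2}(\overline D)$. We require that $\langle f\rangle=0$, that $r$ is harmonic in $y$, and that the trace of $r$ has no Fourier modes $e^{\pm i\theta}$. The expected leading term is
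\begin{align*}
U^0=(\partial_sX,\partial_tX,0,R,0).
\end{align*}

For an arbitrary $U$, without assuming \eqref{eq:slow}, we define $\xi,\chi,W$ by \eqref{eq:unknowns}, and we replace \eqref{eq:first} by
\begin{align}\label{eq:first2}
B_i=\delta_{i0}Y+d_i\xi,\qquad Z=V+d_t\xi,\qquad w_i=\delta_{i0}W+d_i\chi.
\end{align}
The other quantities are defined by \eqref{eq:interior}--\eqref{eq:residual}, with the scalar product extended bilinearly, except that now
\begin{align}\label{eq:pressure}
p=b+P,\qquad b=u\cdot Z-\tfrac12u\cdot u-d_t\chi,\qquad P=\frac1{2\pi}\int_{\partial D}(H-b)\,d\theta.
\end{align}
The force transmitted through a cross-section is
\begin{align*}
\TTT=\frac1\pi\int_{\partial D}n\times B_\theta\,d\theta-\langle F^0u+pN^0\rangle.
\end{align*}
Let $\Pi$ be the projection which removes the modes $1$ and $e^{\pm i\theta}$. We shall solve the system $\GGG(U)=0$, where
\begin{align}\label{eq:system}
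\begin{gathered}
\GGG_1=Y-X_0'-KV,\qquad\GGG_2=\langle Ju\rangle-V_0-K\TTT,\\
\GGG_3=\langle J\rangle-1,\qquad\GGG_4=\langle F^0\rangle,\\
\GGG_5=\RRR_1-\langle\RRR_1\rangle,\qquad\GGG_6=\RRR_2,\qquad\GGG_7=\Pi(H-b).
\end{gathered}
\end{align}
The second equation is the balance of momentum, and the next two say that $s$ is a mass coordinate. The components $\GGG_5$, $\GGG_6$, and $\GGG_7$ take values in the mean-free part of $C^{30,1/2}(\overline D)$, in $C^{31,1/2}(\partial D)$, and in $\Pi C^{30,1/2}(\partial D)$, respectively.

\begin{lemma}\label{lemma:fixed}
For sufficiently small $\mu$, the system $\GGG(U)=0$ has a real solution $U\in\AAA_\mu(E)$ whose term of order $\eps^0$ is $U^0$. The series $Y$ and $V$ contain only even powers of $\eps$. If the frame is constant and $X=\zeta e_0$, then $Y$ and $V$ are parallel to $e_0$, $f$ is radial, and $r$ is independent of $y$.
\end{lemma}

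\begin{proof}
All constants in this proof are independent of $\mu$. For $\lambda\in\mathbb C$, let $\GGG^\lambda$ be the map obtained from $\GGG$ by multiplying every occurrence of $d_0$, $d_t$, and $K$ by $\lambda/\mu$. Then $\GGG=\GGG^\mu$, and the modified operators have norm at most $|\lambda|$. For $\lambda=0$ we have $Z=V$ and
\begin{align}\label{eq:frozen}
u-V=J^{-1}\big(\beta N^0+d_1f\,N^1+d_2f\,N^2\big),\qquad b=\tfrac12V\cdot V-\tfrac12(u-V)\cdot(u-V).
\end{align}
If in addition $U=U^0$, then
\begin{align}\label{eq:values}
\begin{gathered}
J=1,\quad N^0=R^2e_0,\quad N^1=R^{-1}e_1,\quad N^2=R^{-1}e_2,\quad N=R^{-1}\nu,\\
u=\partial_tX,\quad F^i=0,\quad H=p=R^{-1},\quad\TTT=2Re_0-Re_0=Re_0.
\end{gathered}
\end{align}
By \eqref{eq:string} it follows that $\GGG^0(U^0)=(K\partial_tX,K(Re_0),0,\dots,0)$, which has norm $O(\mu)$.

The map $\GGG^\lambda$ is composed of bounded linear maps, products, and the functions $J^{-1}$ and $|N|^{-1}=R\,(R^2N\cdot N)^{-1/2}$. When $\Vert U-U^0\Vert_\mu$ and $|\lambda|$ are less than a small constant $\rho_0$, the series $J-1$ and $R^2N\cdot N-1$ are small, and these two functions are given by convergent power series. By Lemma~\ref{lemma:algebra}, $\GGG^\lambda(U)$ is bounded and holomorphic in $(U,\lambda)$ on this set. Let $\LLL=D\GGG^0(U^0)$. For $\mu,\rho\leq\rho_0/2$ and $\Vert U-U^0\Vert_\mu\leq\rho$, the Cauchy estimates give
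\begin{align}\label{eq:contraction}
\Vert\GGG(U^0)\Vert_\mu\leq C\mu,\qquad\Vert D\GGG(U)-\LLL\Vert\leq C(\rho+\mu).
\end{align}

We now compute $\LLL\dot U$. For $\lambda=0$ we have $J=(Y\cdot e_0)(r^2+r\,y\cdot\nabla_yr)$. If moreover $Y=\partial_sX$, then $H$ is the curvature of the plane curve $\theta\mapsto r\nu$. Using also \eqref{eq:frozen} and \eqref{eq:values}, we find
\begin{align*}
\LLL_1\dot U&=\dot Y, & \LLL_4\dot U&=R^4\dot\beta,\\
\LLL_5\dot U&=R^{-2}\big(\Delta_y\dot f-\langle\Delta_y\dot f\rangle\big), & \LLL_6\dot U&=R^{-2}\,y\cdot\nabla_y\dot f,\\
\LLL_7\dot U&=-R^{-2}(\partial_\theta^2+1)\Pi\dot r+[\dot Y], & \LLL_3\dot U&=2R^{-1}\langle\dot r\rangle+[\dot Y],\\
\LLL_2\dot U&=\dot V+[\dot Y,\dot\beta,\dot r,\dot f],
\end{align*}
where brackets denote bounded linear functions of the listed variables. This system is triangular. The first line determines $\dot Y$ and $\dot\beta$. The second line is a Neumann problem in $D$, in which the constant $\langle\Delta_y\dot f\rangle$ takes care of the compatibility condition, and it determines $\dot f$. The third line determines $\dot r$, since $\partial_\theta^2+1$ is invertible on the range of $\Pi$. The last line determines $\dot V$. By the Schauder estimates and Lemma~\ref{lemma:algebra}, $\Vert\LLL^{-1}\Vert\leq C$.

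In view of \eqref{eq:contraction}, we may fix $\rho$ and then $\mu$ so that $U\mapsto U-\LLL^{-1}\GGG(U)$ is a contraction of the ball $\Vert U-U^0\Vert_\mu\leq\rho$ into itself. Its fixed point is the limit of the iterates of $U^0$, which are real. If the $\eps^0$ term of $U$ is $U^0$, then the $\eps^0$ term of $\GGG(U)$ vanishes by \eqref{eq:values} and \eqref{eq:string}. As $\LLL^{-1}$ acts on each power of $\eps$ separately, all iterates have the $\eps^0$ term $U^0$.

Finally, the iterates inherit every linear symmetry of $\GGG^\lambda$ that fixes $U^0$. Consider the substitution $(\eps,y)\mapsto(-\eps,-y)$, combined with a change of sign of $f$. It anticommutes with $d_t$ and $d_i$, and it produces an additional sign in $\xi$ and $\chi$. Hence $B_i$, $Z$, $w_i$, $b$, $H$, and $\TTT$ undergo just the substitution, while $N$, $n$, $B_\theta$, $\GGG_5$, and $\GGG_6$ also change sign. This is therefore a symmetry, and $Y$ and $V$ are even in $\eps$. In the straight case, simultaneous rotations of $y$ and of $\RR^3$ about $e_0$ are symmetries too. The last assertion follows, since a radial harmonic function is constant.
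\end{proof}

From now on $\mu$ is fixed. The system \eqref{eq:system} does not contain the first Fourier modes of $\RRR_3$, nor the compatibility condition for $\Psi$ in \eqref{eq:slow}. We show next that they follow from the balance of momentum.

\begin{lemma}\label{lemma:balance}
The solution from Lemma~\ref{lemma:fixed} satisfies $\RRR=0$, $\partial_tY=\partial_sV$, and $\partial_tW+\partial_sP=0$.
\end{lemma}

\begin{proof}
The equation $\GGG_1=0$ gives $\partial_tY=\partial_sV$. By \eqref{eq:first2} we then have
\begin{align}\label{eq:compat}
d_iB_j=d_jB_i,\qquad d_tB_i=d_iZ,\qquad d_iw_j=d_jw_i,
\end{align}
and consequently $d_iN^i=0$. We know that $\RRR_2=0$, and
\begin{align*}
\RRR_1=\langle\RRR_1\rangle=d_t\langle J\rangle+d_0\langle F^0\rangle+\frac1\pi\int_{\partial D}\RRR_2\,d\theta=0.
\end{align*}
By $\GGG_7=0$ and the definition of $P$, there are series $\lambda_1,\lambda_2$, independent of $y$, such that
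\begin{align*}
p=H+\lambda_1y_1+\lambda_2y_2\ \ \mbox{on}\ \partial D.
\end{align*}
Let $\lambda_0=d_tW+d_0P$. It remains to prove that $\lambda_0=\lambda_1=\lambda_2=0$.

Since $w_i=u\cdot B_i$, the identities \eqref{eq:compat} give $B_i\cdot d_ju=B_j\cdot d_iu$. Also $J^{-1}F^jB_j=u-Z$. Therefore
\begin{align*}
B_i\cdot\big(d_tu+J^{-1}F^jd_ju\big)&=d_tw_i-u\cdot d_iZ+(u-Z)\cdot d_iu\\
&=\delta_{i0}\,d_tW-d_ib=\delta_{i0}\lambda_0-d_ip.
\end{align*}
We multiply by $N^i$ and sum. Using $\RRR_1=0$ and $d_iN^i=0$, we obtain
\begin{align}\label{eq:momentum}
d_t(Ju)+d_i\big(F^iu+pN^i\big)=\lambda_0N^0.
\end{align}
The vectors $\partial_\theta n$, $d_0n$, $B_0$, and $B_\theta$ are orthogonal to $n$, so their cross products are multiples of $n$. As $\partial_\theta B_0=d_0B_\theta$, the definition \eqref{eq:boundary} of $H$ yields
\begin{align}\label{eq:HN}
HN=\partial_\theta n\times B_0+B_\theta\times d_0n=-\partial_\theta(B_0\times n)-d_0(n\times B_\theta).
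\end{align}
Now we integrate \eqref{eq:momentum} over $D$. Since $\RRR_2=0$, the boundary term is $\int_{\partial D}pN\,d\theta$, and \eqref{eq:HN} gives
\begin{align*}
\pi\big(d_t\langle Ju\rangle-d_0\TTT\big)=\lambda_0\int_DN^0\,dy-\lambda_1\int_{\partial D}y_1N\,d\theta-\lambda_2\int_{\partial D}y_2N\,d\theta.
\end{align*}
The left side vanishes because $\GGG_2=0$. By \eqref{eq:values}, the $\eps^0$ terms of the three integrals are $\pi R^2e_0$, $\pi R^{-1}e_1$, and $\pi R^{-1}e_2$. The determinant of the three integrals is thus an invertible formal series, and the $\lambda_i$ vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:consistency}]
By Lemma~\ref{lemma:balance}, the series
\begin{align*}
\hat X=X_0+\int_0^tV\,dt,\qquad\Psi=\int_0^sW|_{t=0}\,ds-\int_0^tP\,dt
\end{align*}
satisfy \eqref{eq:slow}. Their increments over a period do not depend on $t$ or $s$, and \eqref{eq:ansatz} is a formal solution of $\RRR=0$.

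Let $g=(Y,V,W,P,r,\chi)$, which has finite norm \eqref{eq:norm}. Since $(k+j+l)!\leq3^{k+j+l}k!\,j!\,l!$, we have
\begin{align*}
\Vert\partial_s^lg_{k,j}\Vert\leq C\,k!\,j!\,l!\,A_1^{k+j+l},\qquad A_1=\frac{3}{\mu^2\tau}.
\end{align*}
Choose $T_0\leq1/(2A_1)$ so that $X$ is defined and uniformly embedded on $[0,T_0]$. On this interval the series in $t$ converge. Thus $g=\sum_k\eps^kg_k$, where the functions $g_k$ satisfy
\begin{align*}
\Vert g_k\Vert_{C^{32}([0,T_0]\times\TT\times\overline D)}\leq CA_1^kk!
\end{align*}
in the slow variables $(t,s,y)$. Let $k_*$ be the integer part of $1/(2eA_1\eps)$, and set
\begin{align*}
g^\sigma=\sum_{k=0}^{k_*}\sigma^kg_k,\qquad\sigma\in\mathbb C,\quad|\sigma|\leq\sigma_*=\frac1{2A_1k_*}.
\end{align*}
For $1\leq k\leq k_*$, each of the numbers $(A_1|\sigma|)^kk!$ is at most half of the preceding one. Hence
\begin{align}\label{eq:tails}
\Vert g^\sigma-g_0\Vert_{C^{32}}\leq C|\sigma|,\qquad\Vert g^\sigma-g_0-\sigma g_1\Vert_{C^{32}}\leq C|\sigma|^2.
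\end{align}

Let $\RRR(\sigma)$ be the residual computed from $g^\sigma$ by means of \eqref{eq:first2} and $p=b+P^\sigma$, with $d_0=\sigma\partial_s$ and $d_t=\sigma\partial_t$. Since $\sigma_*=O(\eps)$, the functions $J$ and $R^2N\cdot N$ are close to $1$ by \eqref{eq:tails}. So $\RRR(\sigma)$ is holomorphic in $\sigma$ and bounded by $C$ in $C^{28}$ for $|\sigma|\leq\sigma_*$. Its Taylor coefficients of order at most $k_*$ are those of the formal residual, and they vanish. As $\eps\leq\sigma_*/e$, the Schwarz lemma gives
\begin{align}\label{eq:schwarz}
\Vert\RRR(\eps)\Vert_{C^{28}}\leq C(\eps/\sigma_*)^{k_*+1}\leq Ce^{-c_0/\eps},\qquad c_0=\frac1{2eA_1}.
\end{align}

We define $(\Phi^a,\phi^a)$ by \eqref{eq:ansatz}, with $\hat X$, $\Psi$, $r$, and $\chi$ truncated at order $k_*$. Its residual is $\RRR(\eps)$. Passing to the fast variables does not increase $C^k$ norms, so \eqref{eq:smallres} holds, and the first derivatives of the pair are bounded in $C^{30}$. Because $V$ is even in $\eps$, the truncation of $\hat X$ equals $X+O(\eps^2)$. Now \eqref{eq:leading} follows from \eqref{eq:tails} and \eqref{eq:values}. In the same way,
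\begin{align}\label{eq:matrix}
(B_0,B_1,B_2)=(R^{-2}e_0,Re_1,Re_2)+O(\eps).
\end{align}
In particular $J>0$. If the $s'$ coordinates of two points are farther apart than a large constant $C$, then \eqref{eq:bilip} follows from \eqref{eq:leading} and the bi-Lipschitz property of $X$. Otherwise, along the segment joining the points, \eqref{eq:matrix} differs by $O(\eps)$ from a constant matrix with bounded inverse, and \eqref{eq:bilip} holds again. Thus the pair is admissible.

In the straight case, Lemma~\ref{lemma:fixed} shows that $\hat X=\hat\zeta e_0$, that $r$ is independent of $y$, and that $\chi=f$ is radial. Then $N^0=r^2e_0$, and the equations $\GGG_3=\GGG_4=0$ become
\begin{align}\label{eq:straightformal}
J=r^2\partial_s\hat\zeta=1,\qquad\langle u\cdot e_0\rangle-\partial_t\hat\zeta=0.
\end{align}
Hence $r$, like $\hat\zeta$, is even in $\eps$. At $t=0$ we have $\hat\zeta=\zeta$ to all orders, so that $r=R$, and $\GGG_2=0$ gives $\partial_t\hat\zeta=\partial_t\zeta$. These initial values are not affected by the truncation. The argument leading to \eqref{eq:schwarz}, applied to the second identity in \eqref{eq:straightformal}, gives $\Vert v^a-\partial_t\zeta^a\Vert_{C^{28}}\leq Ce^{-c_0/\eps}$. This proves \eqref{eq:straight0}, and together with \eqref{eq:tails} it proves \eqref{eq:straight}.
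\end{proof}

\section{The stability estimate}\label{sec:stability}

In this section we write $(t,s)$ for $(t',s')$. All constants depend only on $A$, and we may assume that $0<\delta\leq1$.

We begin by adding to $\phi^a$ the periodic function which vanishes on $S$ and makes $\RRR_1=0$. Differentiating its equation in $t$ and using \eqref{eq:dirichlet}, we see that the $j$th time derivative of this function is $O(\delta)$ in $H^{20-j}(Q)$, for $j\leq18$. Such a change does not affect the conclusion of Lemma~\ref{lemma:stability}. Thus we may assume that the first derivatives of $\phi^a$ are bounded in $C^{15}$, and that the residual of $(\Phi^a,\phi^a)$ satisfies
\begin{align}\label{eq:reduced}
\RRR_1=0,\qquad\Vert\partial_t^j\RRR_2\Vert_{H^3(S)}+\Vert\partial_t^j\RRR_3\Vert_{H^3(S)}\leq C\delta,\quad j\leq2.
\end{align}

Next we introduce canonical variables. Write $\omega=(s,\theta)\in S$, and let $\nabla$ denote the gradient in $\omega$. The Jacobian of $(\theta,s,\eta)\mapsto\Phi^a+\eta n^a$ is a quadratic polynomial $\jmath(\eta)$ with $\jmath(0)=|N^a|\geq1/C$. Let $\eta(t,\omega,q)$ solve $\partial_q\eta=1/\jmath(\eta)$ with $\eta|_{q=0}=0$. This function is analytic in $q$ for $|q|<1/C$, with values in $C^{15}$. The chart
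\begin{align*}
\Gamma(t,\omega,q)=\Phi^a(t,\omega)+\eta(t,\omega,q)\,n^a(t,\omega)
\end{align*}
has Jacobian one for all $t$. Therefore, writing $\Gamma_q=\partial_q\Gamma$, we have
\begin{align}\label{eq:gamma}
\partial_t\Gamma=\gamma\cdot\nabla\Gamma+\gamma^q\,\Gamma_q,\qquad\dv_\omega\gamma+\partial_q\gamma^q=0,
\end{align}
for some functions $\gamma(t,\omega,q)\in\RR^2$ and $\gamma^q(t,\omega,q)\in\RR$.

Let $\mathsf E$ be the harmonic extension from $S$ to the flat cylinder $Q$. It maps $H^m(S)$ to $H^{m+1/2}(Q)$ for $m\geq1/2$, uniformly in $\Lambda$, and it commutes with translations in $s$ and $\theta$. Let $\vartheta(|y|)$ be a smooth cutoff which vanishes near $y=0$ and equals one near $\partial D$. To a small pair of functions $w=(q,\psi)$ on $S$ we associate
\begin{align}\label{eq:Phi}
\Phi=\Phi^a+\vartheta\,\eta(t,\omega,\mathsf Eq)\,n^a(t,\omega),
\end{align}
and the solution $\phi$ of $\RRR_1=0$ for which $\phi-\phi^a$ is periodic with trace $\psi$. On $S$ we have $\Phi=\Gamma(t,\omega,q(\omega))$ and $\Gamma_q\cdot N=1$. Define $G(t,w)=(G_1,G_2)$ by
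\begin{align}\label{eq:G}
\begin{split}
G_1&=H+\tfrac12|u|^2-(u\cdot N)(u\cdot\Gamma_q)-\gamma\cdot\nabla(\phi^a+\psi)+\partial_t\phi^a,\\
G_2&=u\cdot N-\gamma^q+\gamma\cdot\nabla q.
\end{split}
\end{align}
If $w$ depends on $t$, then \eqref{eq:gamma} gives $Z=\gamma\cdot\nabla\Phi+(\partial_tq+\gamma^q-\gamma\cdot\nabla q)\Gamma_q$ on $S$. Since $N\cdot\nabla\Phi=0$ and $u\cdot\nabla\Phi=\nabla\phi$, the residual of $(\Phi,\phi)$ is
\begin{align}\label{eq:RG}
\RRR_2=G_2-\partial_tq,\qquad\RRR_3=G_1+\partial_t\psi+(u\cdot\Gamma_q)\RRR_2.
\end{align}
Hence we have to solve
\begin{align}\label{eq:hamilton}
\partial_tw=\JJ G(t,w),\qquad w(0)=0,\qquad\mbox{where}\ \ \JJ(g_1,g_2)=(g_2,-g_1).
\end{align}

We use the spaces
\begin{align*}
\EEE^m=H^{m+1}(S)\times H^{m+1/2}(S),\qquad\EEE^m_*=H^{m-1}(S)\times H^{m-1/2}(S),
\end{align*}
with norms $\Vert\cdot\Vert_m$ and $\Vert\cdot\Vert_{*,m}$ defined by Fourier series. The space $\EEE_*^0$ is dual to $\EEE^0$ under the $L^2$ pairing $(\cdot,\cdot)$, and $\Vert\JJ g\Vert_{m-3/2}=\Vert g\Vert_{*,m}$. We write $G'=D_wG$.

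\begin{lemma}\label{lemma:structure}
There exist $\rho_0,C>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For $m=3/2$ and $m=3$, the map $G$ is of class $C^3$ from $[0,T_1]\times\{\Vert w\Vert_m<\rho_0\}$ to $\EEE^m_*$. The operator $G'$ and its derivatives of order at most two in $(t,w)$ are bounded by $C$. Moreover, $\Vert\partial_t^jG(t,0)\Vert_{*,3}\leq C\delta$ for $j\leq2$.
\item[(b)] For $\Vert w\Vert_{3/2}<\rho_0$, the operator $G'(t,w)$ extends to a symmetric operator from $\EEE^0$ to $\EEE_*^0$. As such it is a $C^1$ function of $(t,w)\in[0,T_1]\times\EEE^{3/2}$, bounded by $C$ together with its first derivatives, and
\begin{align}\label{eq:garding}
(G'(t,w)\dot w,\dot w)\geq C^{-1}\Vert\dot w\Vert_0^2-C\Vert\dot w\Vert_{-3/2}^2.
\end{align}
\item[(c)] The iterated commutators of $G'(t,0)$ with $\partial_s$ and $\partial_\theta$, up to order three, are bounded by $C$ from $\EEE^0$ to $\EEE_*^0$.
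\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each quantity below is the sum of its value at $w=0$ and an increment. The value at $w=0$ and its first three time derivatives are bounded in $C^{10}$, and so they are multipliers on all the Sobolev spaces which occur. We show that the increments are analytic in $w$ and of class $C^3$ in $t$, with uniform bounds, in suitable spaces.

The functions $\mathsf Eq$ and $d_i\mathsf Eq$ belong to the algebra $H^{m+1/2}(Q)$. Expanding in power series, we obtain the claim for $\Phi$ in $H^{m+3/2}(Q)$, and for $B_i$, $J^{-1}$, $N^i$, and $a$ in $H^{m+1/2}(Q)$. Let $a_0$ be the value of $a$ at $w=0$. By \eqref{eq:reduced}, the function $\varphi=\phi-\phi^a$ solves
\begin{align*}
d_i(a_0^{ij}d_j\varphi)=-d_i\big((a-a_0)^{ij}d_j(\phi^a+\varphi)\big)\ \ \mbox{in}\ Q,\qquad\varphi=\psi\ \ \mbox{on}\ S.
\end{align*}
Since $H^{m+1/2}(Q)$ consists of multipliers on $H^m(Q)$, the estimate \eqref{eq:dirichlet} and a Neumann series give the claim for $\phi$ in $H^{m+1}(Q)$. Hence it holds for $u$ in $H^m(Q)$, and for the trace of $u$ in $H^{m-1/2}(S)$.

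On $S$, the increments of $N$, $\Gamma_q$, $\gamma$, and $\gamma^q$ lie in the algebra $H^m(S)$, whose elements are multipliers on $H^{m'}(S)$ for $0\leq m'\leq m$. The curvature is affine in $\nabla^2q\in H^{m-1}(S)$, with coefficients depending on $(t,\omega,q,\nabla q)$. Finally, the product of two elements of $H^{m-1/2}(S)$ lies in $H^{m-1}(S)$, since $m\geq3/2$. By \eqref{eq:G}, this gives the claim for $G$ in $\EEE^m_*$. The bound on $\partial_t^jG(t,0)$ follows from \eqref{eq:reduced} and from \eqref{eq:RG} with $w=0$.

(b) We first check that $G$ is the $L^2$ gradient of
\begin{align*}
\HHH(t,w)=\KKK+\int_S|N|\,d\omega-\int_S\psi\,(\gamma^q-\gamma\cdot\nabla q)\,d\omega+\int_S\int_0^{q}\big(\partial_t\phi^a-\gamma\cdot\nabla\phi^a\big)\,dq'\,d\omega,
\end{align*}
where $\KKK=\frac12\int_Qa^{ij}d_i\phi\,d_j\phi$ is the kinetic energy. By (a) and density, it suffices to consider smooth $w$. Under a variation $\dot w=(\dot q,\dot\psi)$ the surface sweeps out the volume $\dot q\,d\omega$. The Eulerian variation of the potential is single-valued, and its trace is $\dot\psi-(u\cdot\Gamma_q)\dot q$. By Green's formula, the variation of $\KKK$ is
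\begin{align*}
\int_S\Big((u\cdot N)\big(\dot\psi-(u\cdot\Gamma_q)\dot q\big)+\tfrac12|u|^2\dot q\Big)\,d\omega.
\end{align*}
The variation of the area is $\int_SH\dot q\,d\omega$. An integration by parts and the second identity in \eqref{eq:gamma} show that the gradient of the third term is $(-\gamma\cdot\nabla\psi,\,-\gamma^q+\gamma\cdot\nabla q)$. Adding the gradient of the last term, we obtain \eqref{eq:G}. Thus $G'$ is the Hessian of $\HHH$, and it is symmetric.

The Hessian of $\HHH-\KKK$ is the integral of a quadratic form in $(\dot q,\nabla\dot q,\dot\psi)$, with coefficients depending on $(t,\omega,q,\nabla q,\psi)$. Since $\EEE^{3/2}\subset W^{1,\infty}\times L^\infty$, these coefficients are $C^1$ functions of $(t,w)$ with values in $L^\infty$. This gives the asserted bounds for $\HHH-\KKK$. Only the area contributes terms quadratic in $\nabla\dot q$, and they are uniformly positive definite. Indeed, $\nabla q\mapsto N$ is an affine bijection onto the plane $\Gamma_q\cdot N=1$, on which $|N|$ has a positive definite Hessian. Hence
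\begin{align}\label{eq:local}
(\HHH-\KKK)''(\dot w,\dot w)\geq C^{-1}\Vert\nabla\dot q\Vert_{L^2}^2-C\Vert\dot w\Vert_{L^2}^2.
\end{align}

For the kinetic energy we use the Dirichlet principle, in the form
\begin{align*}
\KKK=\min_{g\in H^1_0(Q)}I(t,w,g),\qquad I=\frac12\int_Qa^{ij}\,d_i(\phi^a+\mathsf E\psi+g)\,d_j(\phi^a+\mathsf E\psi+g).
\end{align*}
At the minimizer, the Hessian of $I$ in the direction $(\dot w,\dot g)$ is
\begin{align}\label{eq:hessian}
I''=\int_Q\Big(a^{ij}\,d_i\dot\phi\,d_j\dot\phi+2\dot a^{ij}\,d_i\phi\,d_j\dot\phi+\tfrac12\ddot a^{ij}\,d_i\phi\,d_j\phi\Big),\qquad\dot\phi=\mathsf E\dot\psi+\dot g.
\end{align}
Here $\dot a$ is linear and $\ddot a$ is quadratic in $(\mathsf E\dot q,d\mathsf E\dot q)$, with bounded coefficients. If $(\dot w,\dot g)\in\EEE^0\times H^1_0$, then
\begin{align*}
d\dot\phi\in L^2,\qquad(\mathsf E\dot q,d\mathsf E\dot q)\in H^{1/2}(Q)\subset L^2\cap L^3.
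\end{align*}
Moreover, $d\phi=d\phi^a+d\varphi$, where $d\phi^a\in L^\infty$ and $d\varphi\in H^{3/2}(Q)\subset L^6$. By the proof of (a) with $m=3/2$, these two functions and the coefficients are $C^1$ in $(t,w)$ in the indicated spaces. H\"older's inequality now shows that $I''$ is a bounded form on $\EEE^0\times H_0^1$, with bounded first derivatives in $(t,w)$. Its block $I_{gg}$ is uniformly coercive. Therefore
\begin{align}\label{eq:schur}
\KKK''=I_{ww}-I_{wg}I_{gg}^{-1}I_{gw}
\end{align}
has the asserted bounds as well.

By \eqref{eq:schur}, $\KKK''(\dot w,\dot w)$ is the minimum of \eqref{eq:hessian} over $\dot g$. At $w=0$ we have $d\phi\in L^\infty$, so that
\begin{align*}
I''\geq C^{-1}\Vert d\dot\phi\Vert_{L^2(Q)}^2-C\Vert\dot q\Vert_{H^{1/2}(S)}^2.
\end{align*}
The trace and Poincar\'e inequalities give $\Vert\dot\psi\Vert_{H^{1/2}}\leq C\Vert d\dot\phi\Vert_{L^2}+C\Vert\dot\psi\Vert_{L^2}$. We add \eqref{eq:local} and interpolate the lower order terms between $\EEE^0$ and $\EEE^{-3/2}$. This proves \eqref{eq:garding} for $w=0$. After decreasing $\rho_0$, it holds for $\Vert w\Vert_{3/2}<\rho_0$ by the Lipschitz continuity of $G'$.

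(c) Conjugate $G'(t,0)$ by a translation in $(s,\theta)$. Since $\mathsf E$ commutes with translations, the result is given by the same formulas with translated coefficients. At $w=0$ all these coefficients are bounded in $C^{4}$. Hence the local form, the form \eqref{eq:hessian}, and the form \eqref{eq:schur} are $C^3$ functions of the translation parameter, with bounded derivatives. Up to sign, their derivatives at zero are the commutators in question.
\end{proof}

Let $\PP$ be the orthogonal projection on the Fourier modes of $S$ whose frequencies lie in a given ball centered at the origin. The constants below do not depend on this ball.

\begin{lemma}\label{lemma:elliptic}
If $\dot w=\PP\dot w$ and $m\in\{3/2,3\}$, then
\begin{align}\label{eq:elliptic}
\Vert\dot w\Vert_m\leq C\Vert\PP\JJ G'(t,0)\dot w\Vert_{m-3/2}+C\Vert\dot w\Vert_0.
\end{align}
\end{lemma}

\begin{proof}
Let $\mathsf M=\PP(G'(t,0)+C_1)\PP$, with $C_1$ large. By \eqref{eq:garding}, $\mathsf M$ is invertible on the range of $\PP$, and $\Vert\dot w\Vert_0\leq C\Vert\mathsf M\dot w\Vert_{*,0}$. We apply this inequality to the derivatives of $\dot w$. Since $\PP$ commutes with differentiation, Lemma~\ref{lemma:structure}(c) gives
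\begin{align*}
\Vert\dot w\Vert_m\leq C\Vert\mathsf M\dot w\Vert_{*,m}+C\Vert\dot w\Vert_{m-1},\qquad m=1,2,3.
\end{align*}
By induction, $\mathsf M^{-1}\PP$ is uniformly bounded from $\EEE^m_*$ to $\EEE^m$ for $m=0,1,2,3$. By interpolation the same is true for $m=3/2$. Thus
\begin{align*}
\Vert\dot w\Vert_m\leq C\Vert\PP G'(t,0)\dot w\Vert_{*,m}+C\Vert\dot w\Vert_{m-1},
\end{align*}
and we conclude by interpolating the last term between $\EEE^m$ and $\EEE^0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:stability}]
Consider the ordinary differential equation
\begin{align}\label{eq:galerkin}
\partial_tw=\PP\JJ G(t,w),\qquad w(0)=0,
\end{align}
on the range of $\PP$. We write $w_t=\partial_tw$ and $w_{tt}=\partial_t^2w$, and we work on a time interval on which
\begin{align}\label{eq:bootstrap}
\Vert w\Vert_3+\Vert w_t\Vert_{3/2}\leq\rho,
\end{align}
where $\rho<\rho_0$ is a small constant. Differentiating \eqref{eq:galerkin} twice, we get
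\begin{align}
w_{tt}&=\PP\JJ\big(G'w_t+\partial_tG\big),\label{eq:wt}\\
\partial_tw_{tt}&=\PP\JJ G'w_{tt}+\mathcal F,\qquad\mathcal F=\PP\JJ\big(D_w^2G(w_t,w_t)+2(\partial_tG')w_t+\partial_t^2G\big),\label{eq:wtt}
\end{align}
where $G$ and its partial derivatives are evaluated at $(t,w)$. By Lemma~\ref{lemma:structure}(a), we have $\Vert\partial_t^jG\Vert_{*,3/2}\leq C(\delta+\Vert w\Vert_{3/2})$ for $j=1,2$, and hence
\begin{align}\label{eq:F}
\Vert\mathcal F\Vert_0\leq C\big(\Vert w_t\Vert_{3/2}+\Vert w\Vert_{3/2}+\delta\big).
\end{align}

We first recover space derivatives from time derivatives. In \eqref{eq:galerkin} we write $G=G(t,0)+G'(t,0)w+O(\Vert w\Vert_3^2)$ in $\EEE^3_*$. In \eqref{eq:wt} we replace $G'(t,w)$ by $G'(t,0)$, with an error $O(\rho\Vert w_t\Vert_{3/2})$ in $\EEE^0$. If $\rho$ is small, Lemma~\ref{lemma:elliptic} gives
\begin{align*}
\Vert w\Vert_3&\leq C\big(\Vert w_t\Vert_{3/2}+\Vert w\Vert_0+\delta\big),\\
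\Vert w_t\Vert_{3/2}&\leq C\big(\Vert w_{tt}\Vert_0+\Vert w_t\Vert_0+\Vert w\Vert_{3/2}+\delta\big).
\end{align*}
Define the energy
\begin{align*}
\NNN=(G'w_{tt},w_{tt})+C_2\Vert w_{tt}\Vert_{-3/2}^2+\Vert w_t\Vert_0^2+\Vert w\Vert_0^2+\delta^2,
\end{align*}
where $C_2$ is the constant in \eqref{eq:garding}. The last two inequalities, \eqref{eq:garding}, and the interpolation inequality $\Vert w\Vert_{3/2}^2\leq\Vert w\Vert_3\Vert w\Vert_0$ imply
\begin{align}\label{eq:coercive}
\Vert w\Vert_3^2+\Vert w_t\Vert_{3/2}^2+\Vert w_{tt}\Vert_0^2\leq C\NNN.
\end{align}

Since $G'$ is symmetric, \eqref{eq:wtt} yields
\begin{align*}
\frac d{dt}(G'w_{tt},w_{tt})=\big((\partial_tG'+D_wG'[w_t])w_{tt},w_{tt}\big)+2(G'w_{tt},\PP\JJ G'w_{tt})+2(G'w_{tt},\mathcal F).
\end{align*}
The middle term vanishes, because $\PP\JJ$ is antisymmetric. The other two terms are bounded by $C\NNN$, by Lemma~\ref{lemma:structure}(b), \eqref{eq:bootstrap}, \eqref{eq:F}, and \eqref{eq:coercive}. Furthermore,
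\begin{align*}
\Vert\partial_tw_{tt}\Vert_{-3/2}\leq\Vert G'w_{tt}\Vert_{*,0}+\Vert\mathcal F\Vert_0\leq C\NNN^{1/2}.
\end{align*}
It follows that $d\NNN/dt\leq C\NNN$. At $t=0$ we have $w=0$, and \eqref{eq:galerkin} and \eqref{eq:wt} give $\Vert w_t\Vert_{3/2}+\Vert w_{tt}\Vert_0\leq C\delta$. By Gronwall's inequality and \eqref{eq:coercive},
\begin{align}\label{eq:final}
\Vert w\Vert_3+\Vert w_t\Vert_{3/2}+\Vert w_{tt}\Vert_0\leq C\delta e^{Ct}.
\end{align}
If $C_A$ is large, the right side is less than $\rho/2$ on $[0,T_1]$. By continuity, the solution of \eqref{eq:galerkin} exists and satisfies \eqref{eq:final} on all of $[0,T_1]$.

Now let $\PP$ increase to the identity. By the Arzel\`a--Ascoli theorem, a subsequence of the solutions converges in $C([0,T_1];\EEE^{3/2})$. The limit satisfies \eqref{eq:final}, and it solves \eqref{eq:hamilton} by Lemma~\ref{lemma:structure}(a) with $m=3/2$. By \eqref{eq:RG}, the associated pair $(\Phi,\phi)$ has zero residual. In the proof of Lemma~\ref{lemma:structure}(a) we saw that $(\Phi-\Phi^a,\phi-\phi^a)$ is a uniformly $C^2$ function of $(t,w)$, from a ball of $\EEE^m$ to $H^{m+3/2}(Q)\times H^{m+1}(Q)$, which vanishes at $w=0$. Using this with $m=3$, and with $m=3/2$ for the time derivative, we deduce \eqref{eq:stability} from \eqref{eq:final}.

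For large $C_A$ the Lipschitz constant of $\Phi-\Phi^a$ is less than $1/(2A)$. By \eqref{eq:bilip}, $\Phi(t)$ is then an orientation preserving embedding. Finally, if $(\Phi^a,\phi^a)$ is axisymmetric, then \eqref{eq:galerkin} is invariant under translations in $\theta$. Its solutions, and their limit $w$, do not depend on $\theta$, so $(\Phi,\phi)$ is axisymmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCF} S.~E. Bechtel, C.~D. Carlson, and M.~G. Forest, \emph{Recovery of the Rayleigh capillary instability from slender 1-D inviscid and viscous models}, Phys. Fluids \textbf{7} (1995), 2956--2971.

\bibitem{BP} D.~Benedetto and M.~Pulvirenti, \emph{From vortex layers to vortex sheets}, SIAM J. Appl. Math. \textbf{52} (1992), 1041--1056.

\bibitem{BG} K.~Beyer and M.~G\"unther, \emph{On the Cauchy problem for a capillary drop. I. Irrotational motion}, Math. Methods Appl. Sci. \textbf{21} (1998), 1149--1183.

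\bibitem{BK} L.~Boutet de Monvel and P.~Kr\'ee, \emph{Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier \textbf{17} (1967), 295--323.

\bibitem{CLS} R.~E. Caflisch, M.~C. Lombardo, and M.~Sammartino, \emph{Vortex layers of small thickness}, Comm. Pure Appl. Math. \textbf{73} (2020), 2104--2179.

\bibitem{CS} D.~Coutand and S.~Shkoller, \emph{Well-posedness of the free-surface incompressible Euler equations with or without surface tension}, J. Amer. Math. Soc. \textbf{20} (2007), 829--930.

\bibitem{DH} C.~M. Dafermos and W.~J. Hrusa, \emph{Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics}, Arch. Rational Mech. Anal. \textbf{87} (1985), 267--292.

\bibitem{DPSU} S.~P. Decent, E.~I. P\u{a}r\u{a}u, M.~J.~H. Simmons, and J.~Uddin, \emph{On mathematical approaches to modelling slender liquid jets with a curved trajectory}, J. Fluid Mech. \textbf{844} (2018), 905--916.

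\bibitem{ED} J.~Eggers and T.~F. Dupont, \emph{Drop formation in a one-dimensional approximation of the Navier--Stokes equation}, J. Fluid Mech. \textbf{262} (1994), 205--221.

\bibitem{EV} J.~Eggers and E.~Villermaux, \emph{Physics of liquid jets}, Rep. Prog. Phys. \textbf{71} (2008), 036601.

\bibitem{EY} V.~M. Entov and A.~L. Yarin, \emph{The dynamics of thin liquid jets in air}, J. Fluid Mech. \textbf{140} (1984), 91--111.

\bibitem{G} P.~G\'erard, \emph{Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1992--1993, \'Ecole Polytechnique, Exp. XIII.

\bibitem{HK} Y.~Huang and A.~Karakhanyan, \emph{The well-posedness of cylindrical jets with surface tension}, arXiv:2311.13748.

\bibitem{KN} T.~Kano and T.~Nishida, \emph{Sur les ondes de surface de l'eau avec une justification math\'ematique des \'equations des ondes en eau peu profonde}, J. Math. Kyoto Univ. \textbf{19} (1979), 335--370.

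\bibitem{KV} I.~Kukavica and V.~Vicol, \emph{The domain of analyticity of solutions to the three-dimensional Euler equations in a half space}, Discrete Contin. Dyn. Syst. \textbf{29} (2011), 285--303.

\bibitem{Lee} H.~C. Lee, \emph{Drop formation in a liquid jet}, IBM J. Res. Develop. \textbf{18} (1974), 364--369.

\bibitem{MP} R.~Mazzeo and F.~Pacard, \emph{Foliations by constant mean curvature tubes}, Comm. Anal. Geom. \textbf{13} (2005), 633--670.

\bibitem{Mo} C.~B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{O} L.~V. Ovsyannikov, \emph{To the shallow water theory foundation}, Arch. Mech. \textbf{26} (1974), 407--422.

\bibitem{Ra} Lord Rayleigh, \emph{On the instability of jets}, Proc. London Math. Soc. \textbf{10} (1878), 4--13.

\bibitem{SY} C.~Shao and H.~Yang, \emph{Local invariant structures in the dynamics of capillary water jet}, arXiv:2602.23064.

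\bibitem{SZ} J.~Shatah and C.~Zeng, \emph{Local well-posedness for fluid interface problems}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 653--705.

\bibitem{SS} Y.~D. Shikhmurzaev and G.~M. Sisoev, \emph{Spiralling liquid jets: verifiable mathematical framework, trajectories and peristaltic waves}, J. Fluid Mech. \textbf{819} (2017), 352--400.

\bibitem{Th} L.~Thomann, \emph{Instabilities for supercritical Schr\"odinger equations in analytic manifolds}, J. Differential Equations \textbf{245} (2008), 249--280.

\bibitem{TK} L.~Ting and J.~B. Keller, \emph{Slender jets and thin sheets with surface tension}, SIAM J. Appl. Math. \textbf{50} (1990), 1533--1546.

\bibitem{WDKS} I.~M. Wallwork, S.~P. Decent, A.~C. King, and R.~M.~S.~M. Schulkes, \emph{The trajectory and stability of a spiralling liquid jet. Part 1. Inviscid theory}, J. Fluid Mech. \textbf{459} (2002), 43--65.

\bibitem{Y} H.~Yang, \emph{Cauchy problem for cylinder-like capillary jets}, arXiv:2410.12506.

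\bibitem{Z} V.~E. Zakharov, \emph{Stability of periodic waves of finite amplitude on the surface of a deep fluid}, J. Appl. Mech. Tech. Phys. \textbf{9} (1968), 190--194.

\end{thebibliography}

\end{document}
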